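\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\def\R{{\mathbb R}}
\def\bu{{\bf u}}
\def\bv{{\bf v}}
\def\bw{{\bf w}}
\def\bq{{\bf q}}
\def\br{{\bf r}}
\def\be{{\bf e}}
\def\dt{{\Delta t}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\sc A Short Proof of the Aubin-Lions-Simon Compactness Lemma for Problems on Moving Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Muha and \v{C}ani\'c proved a compactness theorem in $L^2(0,T;H)$ for time-discrete approximations whose solution spaces and test spaces change from one step to the next. We give a short, self-contained proof of their theorem. On each interval of a fixed coarse partition of $(0,T]$, the approximation is frozen at a time where its strong norm is smallest, and total boundedness follows directly. The proof needs no time translations, no orthogonal projections, and no compactness criterion for Bochner spaces. It uses neither the $L^\infty(0,T;H)$ bound nor the numerical dissipation bound of the original statement. The same argument gives an $L^p$ version in which the discrete time derivative is bounded only in $L^1$.
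\end{abstract}

\section{Introduction}

This note concerns strong compactness of approximate solutions to evolution problems whose function spaces vary in time. The model is an equation
$$
\frac{d\bu}{dt}=A^t\bu,\qquad \bu(0)=\bu_0,
$$
posed on a domain $\Omega(t)$ that is either prescribed or, as in fluid-structure interaction, one of the unknowns. Rothe's method replaces the derivative by a difference quotient with step $\dt=T/N$, and produces a step function
\begin{equation}\label{step}
\bu_\dt(t)=\bu^n_\dt\quad\text{for } t\in((n-1)\dt,n\dt],\quad n=1,\dots,N.
\end{equation}
Each value lies in its own solution space $V^n_\dt$, and each step has its own test space $Q^n_\dt$. One embeds all of these in fixed spaces $V\subset\subset H$, for instance by extending functions by zero. To pass to the limit in nonlinear terms, one then needs a subsequence that converges strongly in $L^2(0,T;H)$.

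Muha and \v{C}ani\'c \cite[Theorems 3.1 and 3.2]{MC} found abstract conditions that guarantee such a subsequence. Their proof verifies Simon's criterion \cite{Simon}, so it has to control the translates of $\bu_\dt$ by all small real shifts. A shift is split into a multiple of $\dt$ and a remainder. The multiple is treated by two lemmas involving orthogonal projections onto the test spaces. The remainder is treated by an extra hypothesis, which a second theorem removes by a case analysis.

The proof given here does not translate. Let $a(t)$ measure the strong norm of $\bu_\dt(t)$, so that $a$ is bounded in $L^2(0,T)$. The hypotheses imply that
\begin{equation}\label{twopoint}
\|\bu_\dt(t)-\bu_\dt(s)\|_H\le\varepsilon\,\big(a(t)+a(s)\big)
\end{equation}
when $|t-s|$ and $\dt$ are small. Cut $(0,T]$ into $M$ equal intervals, and on each of them freeze $\bu_\dt$ at a time $s$ where $a$ is smallest. The frozen function lies in a compact set that does not depend on $\dt$. By \eqref{twopoint}, it differs from $\bu_\dt(t)$ by at most $2\varepsilon a(t)$. Hence the family is totally bounded.

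Section~\ref{sec:main} gives the details and an extension. Section~\ref{sec:examples} contains two examples about the hypotheses.

\section{Literature review}

For fixed spaces, the theory goes back to Aubin \cite{Aubin}, Lions \cite{Lions} and Simon \cite{Simon}. Versions for step functions in time were obtained in \cite{DJ,CJL}, and an approach through Young measures in \cite{RS}. For moving domains and evolving spaces in continuous time, we mention \cite{FS,Moussa,ACDE}. Muha and Schwarzacher \cite[Theorem 5.1]{MS} proved a further criterion for fluid-structure interaction, under different hypotheses. The theorem of \cite{MC} has been applied, sometimes with adjusted hypotheses, in \cite{LLY,KCM,BCM}. We know of no proof of it that departs from the scheme of \cite{MC}.

The closest earlier work is \cite{MC} itself. Lemma~\ref{lem} below corresponds to Lemmas 3.1 and 3.2 of that paper, and it takes from them the summation by parts and the passage to a common space before Ehrling's inequality is applied. We prove it from scratch, in one computation, without the projections and without the $L^\infty(0,T;H)$ bound. The sampling argument that follows it replaces Simon's theorem, the splitting of shifts, and the proof of \cite[Theorem 3.2]{MC}.

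The devices in the sampling argument also have precedents. Hanche-Olsen and Holden \cite{HH10,HH24} prove the Kolmogorov-Riesz and Aubin-Lions-Simon theorems by total boundedness, using averages over the cells of a partition together with a translation estimate. Inequality \eqref{twopoint} has the form used by Haj{\l}asz \cite{Hajlasz} to define Sobolev spaces on metric spaces. Comparing a function with its value at a point where the gradient is small is a familiar step in that theory, and compact embeddings for those spaces are proved in \cite{Kal}. No result from these works is used below.

\section{The general compactness results}\label{sec:main}

All spaces are real, and $(\cdot,\cdot)$ is the inner product of $H$. For a normed space $Q\subset H$ and $\bv\in H$ we write
$$
\|\bv\|_{Q'}=\sup\{(\bv,\bq):\ \bq\in Q,\ \|\bq\|_Q\le1\}.
$$
The vectors $\bu^n$, the spaces and the maps below all depend on $\dt$, and we omit this subscript. The letter $C$ denotes constants that may change from line to line. They are the same for all members of the family and all indices, and they do not depend on $\delta$ or $\varepsilon$.

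\begin{theorem}[Main result]\label{main}
Let $V\subset\subset H$ be Hilbert spaces, and let $\{\bu_\dt\}$ be a family of step functions \eqref{step}, with $N\dt=T$. Let $V^n$ and $Q^n$ be Hilbert spaces embedded in $V$, with embedding constants bounded uniformly in $n$ and $\dt$, and let $\bu^n\in V^n$. Assume the following.
\begin{itemize}
\item[(A1)] $\sum_{n=1}^N\|\bu^n\|_{V^n}^2\,\dt\le C$.

\item[(B)] $\|\bu^{n+1}-\bu^n\|_{(Q^n)'}\le C\dt\,\big(1+\|\bu^{n+1}\|_{V^{n+1}}\big)$ for $1\le n<N$.

\item[(C1)] Whenever $1\le n<n+l\le N$, there are a normed space $Q^{n,l}\subset V$ and maps $J^i:Q^{n,l}\to Q^{n+i}$, $0\le i\le l$, such that for all $\bq\in Q^{n,l}$ and $0\le j<l$,
\begin{align}
\|J^i\bq\|_{Q^{n+i}}&\le C\|\bq\|_{Q^{n,l}},\label{J0}\\
\big(J^{j+1}\bq-J^j\bq,\bu^{n+j+1}\big)&\le C\dt\,\|\bq\|_{Q^{n,l}}\|\bu^{n+j+1}\|_{V^{n+j+1}},\label{J1}\\
\|J^i\bq-\bq\|_H&\le C\sqrt{l\dt}\,\|\bq\|_{Q^{n,l}}.\label{J2}
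\end{align}

\item[(C2)] Let $V^{n,l}$ be the closure of $Q^{n,l}$ in $V$. There are maps $I^i:V^{n+i}\to V^{n,l}$, $0\le i\le l$, such that for all $\bv\in V^{n+i}$,
$$
\|I^i\bv\|_{V^{n,l}}\le C\|\bv\|_{V^{n+i}},\qquad
\|I^i\bv-\bv\|_H\le g(l\dt)\|\bv\|_{V^{n+i}}.
$$
Here $g:\R_+\to\R_+$ is a fixed increasing function with $g(h)\to0$ as $h\to0$.

\item[(C3)] For every $\delta>0$ there is a constant $C_\delta$, independent of $n$, $l$ and $\dt$, such that
$$
\|\bv\|_H\le\delta\|\bv\|_{V^{n,l}}+C_\delta\|\bv\|_{(Q^{n,l})'},\qquad \bv\in V^{n,l}.
$$
\end{itemize}
Then $\{\bu_\dt\}$ is relatively compact in $L^2(0,T;H)$.
\end{theorem}

\begin{remark}
The labels are those of \cite{MC}, and the statement contains both Theorem 3.1 and Theorem 3.2 of that paper.
\begin{enumerate}
\item In \cite{MC}, condition (B) is written with the orthogonal projector $P^n$ onto the closure of $Q^n$ in $H$. It is the same condition, because $(P^n\bv,\bq)=(\bv,\bq)$ for $\bq\in Q^n$.
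\item Theorem 3.1 of \cite{MC} also assumes that $V^n\subset\subset\overline{Q^n}^H\hookrightarrow(Q^n)'$, that (B) holds for $n=0$, and that
$$
\text{(A2)}\ \ \max_n\|\bu^n\|_H\le C,\qquad
\text{(A3)}\ \ \sum_{n=1}^{N-1}\|\bu^{n+1}-\bu^n\|_H^2\le C.
$$
Theorem 3.2 of \cite{MC} removes (A3). We use none of these assumptions.
\end{enumerate}
\end{remark}

\noindent{\bf Proof of Theorem~\ref{main}.}
Put $a_n=1+\|\bu^n\|_{V^n}+\|\bu^n\|_V$, and let $a(t)$ be the step function with these values. By (A1) and the uniform embeddings, $\|a\|_{L^2(0,T)}\le R$ with $R$ independent of $\dt$. We first compare two nearby values of $\bu_\dt$.

\begin{lemma}\label{lem}
For every $\varepsilon>0$ there is an $h_0>0$, independent of $\dt$, such that
$$
\|\bu^m-\bu^n\|_H\le\varepsilon\,(a_m+a_n)\qquad\text{whenever } |m-n|\dt\le h_0.
$$
\end{lemma}

\begin{proof}
We may assume that $m=n+l$ with $l\ge1$. Set $h=l\dt$ and $A=a_m+a_n\ge1$. Take $\bq\in Q^{n,l}$ with $\|\bq\|_{Q^{n,l}}\le1$, and write $\bq_j=J^j\bq$. By the discrete product rule, (B), \eqref{J0}, \eqref{J1} and the Cauchy-Schwarz inequality,
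\begin{equation}\label{tele}
\begin{aligned}
(\bu^m,\bq_l)-(\bu^n,\bq_0)
&=\sum_{j=0}^{l-1}\Big[(\bu^{n+j+1}-\bu^{n+j},\bq_j)+(\bu^{n+j+1},\bq_{j+1}-\bq_j)\Big]\\
&\le C\sum_{k=n+1}^{m}a_k\,\dt\le C\sqrt h .
\end{aligned}
\end{equation}
Let $\bw=I^l\bu^m-I^0\bu^n\in V^{n,l}$ and $\br=\bw-(\bu^m-\bu^n)$. By (C2),
$$
\|\bw\|_{V^{n,l}}\le CA,\qquad\|\br\|_H\le g(h)A.
$$
By \eqref{J2} and \eqref{J0}, we have $\|\bq-\bq_j\|_H\le C\sqrt h$ and $\|\bq\|_H\le\|\bq_0\|_H+C\sqrt T\le C$. Since $\|\bu^k\|_H\le Ca_k$, these bounds and \eqref{tele} give
\begin{align*}
(\bw,\bq)&=(\br,\bq)+(\bu^m,\bq-\bq_l)-(\bu^n,\bq-\bq_0)+\big[(\bu^m,\bq_l)-(\bu^n,\bq_0)\big]\\
&\le C\big(g(h)+\sqrt h\big)A.
\end{align*}
Taking the supremum over $\bq$ bounds $\|\bw\|_{(Q^{n,l})'}$. Hence, by (C3),
$$
\|\bu^m-\bu^n\|_H\le\|\br\|_H+\|\bw\|_H
\le\Big[g(h)+C\delta+C\,C_\delta\big(g(h)+\sqrt h\big)\Big]A.
$$
Choose $\delta$ with $C\delta\le\varepsilon/2$, and then $h_0$ so that the other terms in the bracket add up to at most $\varepsilon/2$ for $h\le h_0$.
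\end{proof}

For an integer $M\ge1$, let $K_M$ be the set of functions $\bv$ with $\|\bv\|_{L^2(0,T;V)}\le R$ that are constant on each interval $S_j=((j-1)T/M,\,jT/M]$, $1\le j\le M$. Such a function is given by $M$ vectors of $V$-norm at most $R\sqrt{M/T}$. Since $V\subset\subset H$, the set $K_M$ is relatively compact in $L^2(0,T;H)$.

Given $\varepsilon>0$, fix $M$ with $2T/M\le h_0$. If $N\le M$, then $\bu_\dt\in K_N$. If $N>M$, choose $s_j\in S_j$ where the step function $a$ takes its least value on $S_j$, and set
$$
\bv(t)=\bu_\dt(s_j),\qquad t\in S_j .
$$
For $t\in S_j$, the steps $m$ and $n$ that contain $t$ and $s_j$ satisfy $|m-n|\dt\le|t-s_j|+\dt\le h_0$. Lemma~\ref{lem} and the inequality $a(s_j)\le a(t)$ give
$$
\|\bv(t)\|_V\le a(t),\qquad\|\bu_\dt(t)-\bv(t)\|_H\le2\varepsilon\,a(t).
$$
Thus $\bv\in K_M$ and $\|\bu_\dt-\bv\|_{L^2(0,T;H)}\le2\varepsilon R$.

The whole family therefore lies within distance $2\varepsilon R$ of the relatively compact set $K_1\cup\dots\cup K_M$. Since $\varepsilon$ is arbitrary, the family is totally bounded in the complete space $L^2(0,T;H)$, and so it is relatively compact.
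\qed

\medskip

The sampling estimate is pointwise in $t$, so it works for other exponents. It also allows a discrete time derivative that is bounded only in $L^1$, as in \cite[Corollary 4]{Simon} for fixed spaces. The next result is not needed for Theorem~\ref{main}.

\begin{theorem}\label{ext}
Let $1\le p<\infty$, and for each $\dt$ let $b_1,\dots,b_N\ge0$ satisfy $\sum_n b_n\dt\le C$. Change the hypotheses of Theorem~\ref{main} as follows:
\begin{itemize}
\item replace (A1) by $\sum_n\|\bu^n\|^p_{V^n}\dt\le C$;
\item replace $1+\|\bu^{n+1}\|_{V^{n+1}}$ in (B) by $b_{n+1}$, and $\|\bu^{n+j+1}\|_{V^{n+j+1}}$ in \eqref{J1} by $b_{n+j+1}$;
\item replace $\sqrt{l\dt}$ in \eqref{J2} by $g(l\dt)$.
\end{itemize}
Then $\{\bu_\dt\}$ is relatively compact in $L^p(0,T;H)$.
\end{theorem}

\begin{proof}
Now $\|a\|_{L^p(0,T)}\le R$. In the proof of Lemma~\ref{lem}, the left side of \eqref{tele} is at most $C\beta$, where $\beta=\sum_{k=n+1}^m b_k\dt$. Also $\|\bq-\bq_j\|_H\le Cg(h)$ and $\|\bq\|_H\le C+Cg(T)$. Hence $\|\bw\|_{(Q^{n,l})'}\le Cg(h)A+C\beta$. Choosing $\delta$ and then $h_0$ as before, we get
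$$
\|\bu^m-\bu^n\|_H\le\varepsilon(a_m+a_n)+C\,C_\delta\,\beta,\qquad 0\le(m-n)\dt\le h_0 .
$$
Define $K_M$ with the norm of $L^p(0,T;V)$. For $N>M\ge2T/h_0$, define $\bv\in K_M$ as before. Let $\beta_j$ be the sum of $b_k\dt$ over the steps $k$ that meet $S_j$. Each step meets at most two of the $S_j$, so $\sum_j\beta_j\le C$. On $S_j$ we have $\|\bu_\dt(t)-\bv(t)\|_H\le2\varepsilon a(t)+C\,C_\delta\beta_j$. Since $(\sum_j\beta_j^p)^{1/p}\le\sum_j\beta_j$,
$$
\|\bu_\dt-\bv\|_{L^p(0,T;H)}\le2\varepsilon R+C\,C_\delta\,(T/M)^{1/p}.
$$
Fix $M$ so large that the last term is at most $\varepsilon$. The family then lies within $(2R+1)\varepsilon$ of $K_1\cup\dots\cup K_M$, and so it is totally bounded.
\end{proof}

For $p=2$ one may take $b_n=(1+\|\bu^n\|_{V^n})^2$. Thus the right side of (B) may grow quadratically in the solution.

\section{Examples}\label{sec:examples}

Applications to the Navier-Stokes equations and to fluid-structure interaction are given in \cite[Section 4]{MC}. The two examples here concern the hypotheses. In both, $T=1$, the spaces do not depend on $n$ or $l$, and all the maps $I^i$ and $J^i$ are identities, so (C1) and (C2) hold.

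\subsection{A family that violates (A2) and (A3)}

Let $H=\ell^2$ with standard basis $(\be_k)_{k\ge1}$. Define $V^n=V$ and $Q^n=Q^{n,l}=Q$ by
$$
\|\bv\|_V^2=\sum_k k^2v_k^2,\qquad\|\bq\|_Q^2=\sum_k16^kq_k^2 .
$$
Splitting the sum $\sum_k v_k^2$ at $k=1/\delta$ gives (C3) with $C_\delta=4^{1/\delta}$. For $N=2^k$ with $k\ge2$, let $\bu^2=k^{-1}2^{k/2}\be_k$, and let $\bu^n=0$ for $n\ne2$. Then $\|\bu^2\|_V^2\dt=1$ and $\|\bu^2\|_{Q'}=k^{-1}2^{-3k/2}\le\dt$, so (A1) and (B) hold.

However, $\|\bu^2\|_H\to\infty$, so (A2) and (A3) both fail. Theorem~\ref{main} therefore covers more families than the results of \cite{MC}. Moreover, $\|\bu_\dt\|^r_{L^r(0,T;H)}=k^{-r}2^{k(r/2-1)}\to\infty$ for every $r>2$, so the exponent $2$ in its conclusion cannot be raised.

\subsection{A family that violates only (C3)}

Let $H=V=V^n=\R$, let $Q^n=Q^{n,l}$ be $\R$ with the norm $|q|/\dt$, and let $\bu^n=(-1)^n$. Condition (A1) is clear, and (B) holds because $\|\bu^{n+1}-\bu^n\|_{(Q^n)'}=2\dt$. The functions $\bu_\dt$ have norm $1$ in $L^2(0,1)$ and tend weakly to $0$ as $\dt\to0$, so they are not relatively compact. Thus (C3), with its uniform constant, cannot be dropped.

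\section{Conclusions}

The compactness theorem of Muha and \v{C}ani\'c follows from one estimate for a pair of nearby time steps, together with the choice of one good step in each interval of a fixed partition. The only compactness used is that of the embedding $V\subset\subset H$, applied to finitely many vectors at a time. The bounds (A2) and (A3) can be removed from the statement, and the same proof gives the $L^p$ result of Theorem~\ref{ext}.

\end{document}
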